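\documentclass[11pt,a4paper]{article}
\usepackage{jheppub,amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Encoding an arbitrary lattice in holography: exact Green's function, ghost bands and topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{A holographic fermion can be given a lattice by inserting tight-binding data into the bulk Dirac equation. Yuk and Sin solved this construction for two bands in pure AdS. We solve it for every tight-binding Hamiltonian and every splitting into potential and kinetic parts, commuting or not. This includes any number of bands, spin-orbit coupling, edges and disorder. The Green's function is a weighted geometric mean of two operators, with the anomalous dimension as the weight. At each momentum it has no poles and at most one gap. Beyond two bands it can have ghost thresholds that belong to no band of the lattice. We give an embedding that removes them and keeps any chosen gap. For models with an irreducible characteristic polynomial, we prove that no finite-range embedding does so away from half filling. We also prove that the topology of a gapped spectrum is independent of the bulk mass, give conditions under which it survives at every temperature and at finite density, and show that a large charge can reverse the Chern number.}

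\begin{document}
\maketitle

\section{Introduction}

Holography gives access to the spectral functions of strongly correlated fermions \cite{Iqbal,LMV}. To compare them with a material, one has to tell the bulk theory about the lattice. A spatially modulated background does this at the price of partial differential equations \cite{Ling,Balm}. Yuk and Sin \cite{YS} proposed instead to put the tight-binding (TB) Hamiltonian directly into the radial Dirac equation. They obtained the Green's function of two-band models in pure AdS, found branch points on the TB bands, and argued that the topology is unchanged. Three and four bands with spin-orbit coupling were left open.

Closed forms are also known for continuum models, one coupling at a time \cite{SYS,Byun}. The closest recent work is that of Seo and Sin \cite{SeoSin}. They find $G_R\propto(\omega+H)(H^2-\omega^2)^{-1/2}$ for a massless bulk fermion and four-band Weyl Hamiltonians $H$, and they also treat particular tilts. Topological invariants of holographic Green's functions were computed in \cite{LiuSun}, and their stability against temperature was found for specific continuum models in \cite{Song,Byun,Ghorai}.

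In this paper we treat the general lattice. An embedding is a splitting $h=V+K$ of the TB Hamiltonian into a potential and a kinetic part, and it defines a partner Hamiltonian $\tilde h=V-K$. For every bulk mass $|m|<1/2$ we show that, in pure AdS,
$$
G_R(\omega)=C_m\,(h-\omega)^{-1}\big[(h-\omega)(\omega-\tilde h)\big]^{\frac12-m},
$$
where $C_m$ is a positive constant. Neither commutativity nor translation invariance is needed.

The formula shows that the agreement between thresholds and bands in \cite{YS} relies on a special feature of two bands, where $\tilde h$ and $h$ have the same spectrum. In general each additional eigenvalue of $\tilde h$ is a spurious threshold, which we call a ghost band. Since we have solved all embeddings at once, we can decide when ghosts can be avoided. For a three-band insulator such as the kagome lattice with flux, one can have any two of finite range, absence of ghosts and a gap, but never all three.

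We then prove general statements on the topology, including at finite temperature and density, where we have no closed form. To our knowledge, the general solution, the obstruction and these statements are new. The longer derivations are in the appendices.

\section{Tight-binding Hamiltonians}

Let $h(\bk)$ be a continuous Hermitian $N\times N$ Bloch Hamiltonian with bands $E_1\le\dots\le E_N$. We use a periodic gauge and write $k_i$ for the products of $\bk$ with the lattice vectors. A Hamiltonian has \emph{finite range} if its entries are Laurent polynomials in the $e^{ik_i}$. The following three models lie outside the two-band solution.

\paragraph{Kagome lattice}
With flux $\phi$ through each triangle \cite{OMN}, the diagonal entries vanish and
\begin{align}
(h_{12},h_{23},h_{31})=-te^{i\phi/3}\,(1+e^{ik_1},\,1+e^{ik_2},\,1+e^{ik_3}),\qquad k_1+k_2+k_3=0,
\end{align}
with $t>0$. Put $F=\prod_i\cos(k_i/2)=\frac14(1+\sum_i\cos k_i)$, so that $\sum_i\cos^2(k_i/2)=1+2F$. For $E=2tx$ the characteristic equation is
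\begin{align}
x^3-(1+2F)\,x+2F\cos\phi=0. \label{eq:cubic}
\end{align}
We take $0<|\cos\phi|<1$. The three bands then have Chern numbers $\mp1,0,\pm1$ \cite{OMN}.

\paragraph{Kane-Mele model}
This four-band model on the honeycomb lattice is \cite{KM}
\begin{align}
H=\sum_{\langle ij\rangle}c_i^\dagger\big[-t+i\lambda_R(\boldsymbol s\times\hat{\boldsymbol d}_{ij})_z\big]c_j+i\lambda_{SO}\sum_{\langle\langle ij\rangle\rangle}\nu_{ij}c_i^\dagger s_zc_j+\lambda_v\sum_i\epsilon_ic_i^\dagger c_i .
\end{align}
Here $\boldsymbol s$ is the spin, $\hat{\boldsymbol d}_{ij}$ is the bond direction, $\nu_{ij}=\pm1$ is the orientation of a second-neighbor hop, and $\epsilon_i=\pm1$ labels the sublattice.

\paragraph{Haldane ribbon}
The Haldane model \cite{Haldane} has hoppings $-t$ and $t_2e^{-i\nu_{ij}\phi}$ and a staggered potential $\lambda_v$. In \cite{YS}, $V$ is the real part of the second-neighbor hopping, which is a multiple of the identity at fixed $\bk$. On a zigzag ribbon it becomes $V=t_2\cos\phi\,(\mathsf A^2-\mathsf Z)$, where $\mathsf A$ is the adjacency matrix and $\mathsf Z$ is the diagonal matrix of coordination numbers. The sublattice-changing part of $[V,K]$ is $t\,t_2\cos\phi\,[\mathsf Z,\mathsf A]$, and $[\mathsf Z,\mathsf A]\neq0$ at the edge. An edge therefore makes even this model non-commuting.

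\section{Embedding a general lattice into holography}

We use the charged black brane of \cite{YS}, with the boundary at $r=0$:
\begin{gather}
ds^2=\frac1{r^2}\Big(-f\,dt^2+d\boldsymbol x^2+\frac{dr^2}{f}\Big),\qquad A_t=\mu(1-u),\qquad u=\frac r{r_H},\nonumber\\
f=(1-u)(1+u+u^2-Q^2u^3),\qquad Q=\frac{\mu r_H}{2},\qquad 4\pi Tr_H=3-Q^2. \label{eq:bg}
\end{gather}
Pure AdS is $f=1$, $A_t=0$. The TB data replace the spatial gamma matrices, so we only need $\Gamma^r=r\sqrt f\,\sigma_3\otimes I_N$ and $\Gamma^t=-i(r/\sqrt f)\,\sigma_1\otimes I_N$. For Hermitian, $r$-independent $V$ and $K$ with $h=V+K$, the Dirac equation for the rescaled spinor is
\begin{align}
\Big[\Gamma^r\partial_r-m-i\Gamma^t\big\{\omega+qA_t-\mathcal W\,I_2\otimes V+\sqrt f\,\sigma_3\otimes K\big\}\Big]\zeta=0. \label{eq:dirac}
\end{align}
For $V=h_0I_2$ and $K=\boldsymbol h\cdot\boldsymbol\sigma$, the choice $\mathcal W=1$ is the standard prescription of \cite{YS}, and $\mathcal W=\sqrt f$ is the alternative in their appendix B. The two agree in pure AdS, and also when $V=0$. By an \emph{embedding} we always mean a choice of $V$ and $K$ in \eqref{eq:dirac}, or equivalently of $\tilde h=V-K$.

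With $\zeta=(a,b)$, equation \eqref{eq:dirac} reads
\begin{gather}
\sqrt f\,a'=\frac mr\,a-Xb,\qquad \sqrt f\,b'=-\frac mr\,b-Ya, \label{eq:ab}\\
X=K-\nu,\qquad Y=K+\nu,\qquad \nu=\frac{\omega+qA_t-\mathcal WV}{\sqrt f}.\nonumber
\end{gather}
Writing $b=\xi a$ on the infalling solutions gives the flow equation and the Green's function,
\begin{align}
\sqrt f\,\xi'+Y+\frac{2m}r\,\xi-\xi X\xi=0,\qquad G_R=\lim_{r\to0}r^{2m}\xi . \label{eq:flow}
\end{align}
At $T>0$, infalling means $\xi(r_H)=i$. In pure AdS it means that $\zeta\to0$ as $r\to\infty$ when $\im\omega>0$. In this sign convention the free propagator is $(h-\omega)^{-1}$ and the spectral density is $A=\im\operatorname{Tr}G_R$. Throughout,
\begin{align}
|m|<\frac12,\qquad \gamma=\frac12-m,\qquad C_m=4^m\frac{\Gamma(\frac12+m)}{\Gamma(\frac12-m)},
\end{align}
where $\gamma$ is the anomalous dimension of \cite{YS}. Until section \ref{sec:T} we work in pure AdS, where $X=h-\omega$ and $Y=\omega-\tilde h$.

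\begin{result}\label{r:G}
Let $h$ and $\tilde h$ be any bounded self-adjoint operators, and let $\im\omega>0$. Then $XY$ has no spectrum on $(-\infty,0]$, and with the principal power,
\begin{align}
G_R&=C_m\,X^{-1}(XY)^\gamma \label{eq:G}\\
&=\frac{2^{1+2m}}{\Gamma(\gamma)^2}\int_0^\infty dp\;p^{-2m}\big[(\mathbb H_p-\omega)^{-1}\big]_{11},\qquad
\mathbb H_p=\begin{pmatrix}h&p\\p&\tilde h\end{pmatrix}, \label{eq:KL}
\end{align}
where $11$ denotes the upper left block.
\end{result}

The proof is in appendix \ref{app:A}. Since $h$ may act in position space, the result covers half-planes, bounded disorder and magnetic fields. In the language of matrix analysis, $G_R/(iC_m)$ is the $\gamma$-weighted geometric mean of the accretive operators $-iX^{-1}$ and $-iY$. That mean and its integral form are due to \cite{Drury,RMF}.

For two bands, \eqref{eq:G} becomes
\begin{align}
G_R=C_m\,\frac{\omega-h_0+\boldsymbol h\cdot\boldsymbol\sigma}{\big(\boldsymbol h^2-(\omega-h_0)^2\big)^{\frac12+m}} .
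\end{align}
The formula printed in \cite{YS} has the opposite sign of $\boldsymbol h\cdot\boldsymbol\sigma$. This sign drops out of the trace but matters for the Chern number. Ours follows from their Dirac equation and gives $G_R/C_m\to(h-\omega)^{-1}$ as $m\to1/2$. For $V=0$ and $m=0$ we recover the formula of \cite{SeoSin} quoted above.

For finite $N$, equation \eqref{eq:G} gives
\begin{align}
|\det G_R|=C_m^N\,\frac{|\det(\omega-\tilde h)|^{\frac12-m}}{|\det(\omega-h)|^{\frac12+m}}. \label{eq:det}
\end{align}
Let $\varepsilon_1(p)\le\dots\le\varepsilon_{2N}(p)$ be the eigenvalues of $\mathbb H_p$, and let $n_h(E)$ count the eigenvalues of $h$ below $E$. We call a real $E$ a \emph{threshold} if $G_R$ has no analytic continuation from above to a neighborhood of $E$. Appendix \ref{app:B} proves the following.

\begin{result}\label{r:spec}
For finite $N$, at each momentum and for every embedding:
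\begin{enumerate}
\item[(a)] There are no poles: $\eta\,G_R(E+i\eta)\to0$ as $\eta\downarrow0$, for every real $E$.
\item[(b)] The support of $A$ is $(-\infty,e_-]\cup[e_+,\infty)$, where $e_-=\max_{p\ge0}\varepsilon_N$ and $e_+=\min_{p\ge0}\varepsilon_{N+1}$. So there is at most one gap, and it does not depend on $m$. For $E$ in the gap, $\mathbb H_p-E$ is invertible for all $p\geq0$, and
\begin{align}
n_h(E)+n_{\tilde h}(E)=N. \label{eq:count}
\end{align}
\item[(c)] Every eigenvalue of exactly one of $h$ and $\tilde h$ is a threshold.
\end{enumerate}
\end{result}

Non-commutativity has effects that no band-by-band calculation captures. For $K=\Delta\sigma_3$ and $V=v\sigma_1$, the eigenvalues of $\mathbb H_p$ are $\pm\sqrt{\Delta^2+(p\pm v)^2}$. The continuum then begins at $\pm|\Delta|$, whereas both $h$ and $\tilde h$ have eigenvalues $\pm\sqrt{\Delta^2+v^2}$.

\section{Ghost bands and the choice of embedding}

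An embedding is \emph{ghost-free} if, at every $\bk$, all thresholds are eigenvalues of $h(\bk)$. The obvious extension of \cite{YS} is $V=h_0I_N$ with $h_0=\operatorname{Tr}h/N$. By Result \ref{r:spec}(c), it has ghosts among the energies $2h_0-E_j$ unless the spectrum is symmetric about $h_0$.

To do better, take $\tilde h$ commuting with $h$, with eigenvalue $\tilde E_j$ on the Bloch state $u_j$. Then \eqref{eq:G} reduces to
\begin{align}
G_R&=C_m\sum_j\frac{(\omega-\tilde E_j)^{\frac12-m}}{(E_j-\omega)^{\frac12+m}}\,|u_j\rangle\langle u_j|, \label{eq:comm}\\
A&=C_m\cos(\pi m)\sum_j\frac{|\omega-\tilde E_j|^{\frac12-m}}{|\omega-E_j|^{\frac12+m}}\;\Theta\big((\omega-E_j)(\omega-\tilde E_j)\big). \label{eq:A}
\end{align}
Choose $1\le n<N$ and let $P(\bk)$ project on the lowest $n$ bands. We define the \emph{band-edge embedding} by
\begin{align}
\tilde h=E_{n+1}\,P+E_n\,(1-P). \label{eq:edge}
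\end{align}
This is continuous in $\bk$ even where $E_n=E_{n+1}$, because it equals $E_n+(E_{n+1}-E_n)P$. It therefore applies to semimetals too. For $N=2$ it is $h_0-\boldsymbol h\cdot\boldsymbol\sigma$, the choice of \cite{YS}.

\begin{result}\label{r:nogo}
(a) For every $h$ and $n$, the band-edge embedding is ghost-free and its gap is exactly $(E_n,E_{n+1})$. Wherever this gap is open, $A$ diverges on all $N$ bands.

(b) Let $h$ have finite range, and let $\det(E-h)$ be irreducible as a polynomial in $E$ over the rational functions of the $e^{ik_i}$. If $\tilde h$ has finite range and is ghost-free, then any gap, at any momentum, has exactly $N/2$ bands of $h$ below it. For odd $N$ there is no gap.
\end{result}

Part (a) is read off from \eqref{eq:comm} and \eqref{eq:A}, since the intervals between $E_j$ and $\tilde E_j$ intersect in $(E_n,E_{n+1})$.

For (b), Result \ref{r:spec}(c) shows that every eigenvalue of $\tilde h(\bk)$ is an eigenvalue of $h(\bk)$. The resultant of the two characteristic polynomials therefore vanishes for all real $\bk$. It is a Laurent polynomial, so it vanishes identically, and the two polynomials have a common factor. Both are monic of degree $N$ and one is irreducible, so they are equal. Hence $n_{\tilde h}=n_h$, and \eqref{eq:count} gives $n_h=N/2$.

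The obstruction is sharp. For a finite-range insulator with Fermi energy $E_F$, any two of the three properties can be achieved:
\begin{center}
\begin{tabular}{l|ccc}
$\tilde h$ & finite range & ghost-free & gap at $E_F$\\ \hline
$h$ & yes & yes & no\\
$2E_F-h$ & yes & not in general & yes\\
band-edge & not in general & yes & yes
\end{tabular}
\end{center}
A similar two-out-of-three rule is known for flat Chern bands \cite{CMST}. The present one does not involve topology.

\section{Three applications}

\paragraph{Kagome lattice}
With $c=\cos\phi$, equation \eqref{eq:cubic} is equivalent to
\begin{align}
(x-c)(x^2+cx+c^2-1-2F)=c-c^3\ne0. \label{eq:unit}
\end{align}
No band reaches $x=c$, and the roots at $F=0$ are $0,\pm1$. The model is therefore an insulator at $E_F=2tc$, with one or two filled bands.

Suppose the cubic were reducible. Being monic, it would have a Laurent polynomial root $x(\bk)$ by Gauss's lemma. By \eqref{eq:unit}, $x-c$ would be an invertible Laurent polynomial, that is, a monomial. It is real for real $\bk$, so it would be constant, and then $F$ would be constant. This is false. Result \ref{r:nogo}(b) thus applies: \emph{every finite-range embedding of this Chern insulator either has ghost bands or fills its gaps.}

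The band-edge embedding avoids both defects. Its Green's function is \eqref{eq:comm} with
\begin{align}
E_j=4t\sqrt{\frac{1+2F}3}\,\cos\frac{\theta+2\pi j}3,\qquad \cos\theta=-cF\Big(\frac3{1+2F}\Big)^{3/2},\qquad 0<\theta<\pi .
\end{align}
The inequality of arithmetic and geometric means gives $|\cos\theta|\le|c|<1$, so the bands never touch. Then \eqref{eq:edge} is real analytic in $\bk$, and its hoppings decay exponentially.

\paragraph{Kane-Mele model}
Take \eqref{eq:edge} with $n=2$. For any Rashba coupling that leaves the model insulating, the thresholds are exactly the four TB bands. Inside the gap, the coefficients in \eqref{eq:comm} are negative for $j\le2$ and positive for $j>2$. The negative eigenspace of $G_R$ is thus the occupied TB subspace, and it carries the $\mathbb Z_2$ index of \cite{KM}.

\paragraph{Haldane ribbon}
Keep the splitting of \cite{YS}. Then $\tilde h$ is the Haldane model with $(t,\phi,\lambda_v)\to(-t,-\phi,-\lambda_v)$, whose Chern number is opposite. In the topological phase, the bulk-edge correspondence \cite{Hatsugai} gives $h$ and $\tilde h$ edge modes of opposite chirality.

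Although $[V,K]\neq0$, equations \eqref{eq:G} and \eqref{eq:det} are exact on the ribbon. Away from level crossings, $|\det G_R|$ diverges with exponent $\frac12+m$ on the TB edge mode. It vanishes with exponent $\frac12-m$ on the counter-propagating mode of $\tilde h$. Thus the free edge pole splits into two branch lines whose exponents add to one. This is a fractional version of the exchange between edge poles and zeros described in \cite{EG}.

\section{Fermion bulk mass as a homotopy parameter}

From now on we put the Fermi level at $\omega=0$. In our sign convention the topological Hamiltonian \cite{WZ} is $H_t(\bk)=G_R(0,\bk)^{-1}$. The argument of \cite{YS} for unchanged topology is that $H_t$ and $h$ have the same eigenvectors. This fails in general when $[V,K]\ne0$, but the conclusion survives.

\begin{result}\label{r:top}
Let $\tilde h$ be continuous, and let $\omega=0$ lie in the gap of $A$ at every $\bk$. Then $H_t$ is connected to $h$ by a path of invertible Hermitian Bloch Hamiltonians that preserves every symmetry common to $h$ and $\tilde h$. All homotopy invariants protected by these symmetries therefore agree, for every $m$. Moreover, the occupied bands of $h$ and $\tilde h$ have opposite Chern numbers.
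\end{result}

To prove this, set $\omega=0$. By Result \ref{r:spec}(b), $\det(XY+p^2)=(-1)^N\det\mathbb H_p\neq0$ for all $p\ge0$. So $XY$ has no spectrum on $(-\infty,0]$, and
\begin{align}
H_s=(XY)^{-s}X,\qquad 0\le s\le1,
\end{align}
is invertible and continuous in $(s,\bk)$. It is Hermitian, because $H_s^\dagger=X(YX)^{-s}=(XY)^{-s}X$. It passes through
\begin{align}
H_0=h,\qquad H_\gamma=C_mH_t,\qquad H_1=-\tilde h^{-1}.
\end{align}
A common symmetry is a unitary or antiunitary map sending $(h,\tilde h)(\bk)$ to $\pm(h,\tilde h)(\bk')$. It sends $XY(\bk)$ to $XY(\bk')$. Since the principal power commutes with complex conjugation, it sends $H_s(\bk)$ to $\pm H_s(\bk')$. Finally, the end point $s=1$ identifies the occupied bundle of $h$ with the empty bundle of $\tilde h$, which gives the last claim.

The anomalous dimension is itself the homotopy parameter. One consequence is that a Chern insulator embedded with a topologically trivial partner cannot stay gapped at the Fermi level.

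\section{Finite temperature and density}\label{sec:T}

At $T>0$ the matrix $H_t$ is not Hermitian. It has a \emph{line gap} if no eigenvalue lies on the imaginary axis \cite{KSUS}. Its occupied bundle is then defined by the spectral projector $P_t$ on the eigenvalues with negative real part. Knowing the eigenvectors is not enough to determine $P_t$, since an eigenvalue may cross the axis. Let $h(\bk)$ be invertible, and let $P$ project on its negative eigenvalues. Appendix \ref{app:C} proves the following.

\begin{result}\label{r:T}
Let $T>0$ be arbitrary.
\begin{enumerate}
\item[(a)] Take $\mathcal W=1$, $\mu=0$ and $[h,\tilde h]=0$. If $\omega=0$ lies in the pure AdS gap, then $H_t$ has a line gap and $P_t=P$.
\item[(b)] Take $\mathcal W=\sqrt f$, any $\mu$ and any continuous $\tilde h$. Suppose that at each $\bk$ some Hermitian $J$ satisfies the anticommutator inequalities
\begin{align}
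\{J,h-E\}>0,\qquad\{J,E-\tilde h\}>0\qquad\text{for }E=0\text{ and }E=q\mu. \label{eq:J}
\end{align}
Then the whole segment from $h$ to $H_t$ has a line gap, so the occupied bundles are isomorphic.
\item[(c)] Take $V=0$ and $m=0$, and fix $\mu>0$. Put $\Phi_H=\int_0^{r_H}A_t\,dr/f$. As $q\to\infty$, uniformly in $\bk$,
\begin{align}
\tfrac12\big(G_R+G_R^\dagger\big)\big|_{\omega=0}=\sqrt{\frac{2\pi r_H}{q\mu}}\,\cos\Big(2q\Phi_H-\frac\pi4\Big)\,h(\bk)+O(q^{-1}). \label{eq:rev}
\end{align}
\end{enumerate}
\end{result}

Part (a) covers the standard prescription of \cite{YS} and the band-edge embedding of every insulator. Since $P_t=P$, the Berry curvature and the quantum metric are also unchanged. This extends the two-band observation of \cite{Ghorai} to all $N$ and $m$.

In (b), for the band-edge embedding one takes $J=1-2P$. Condition \eqref{eq:J} then says only that $0$ and $q\mu$ lie in the same TB gap. For a non-commuting embedding, $J=\operatorname{sgn}K$ works whenever $\|V\|$ and $\|V-q\mu\|$ are smaller than the least eigenvalue of $|K|$.

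Part (c) shows that some restriction on $q\mu$ is necessary. There $G_R$ is a function of $h$. For large $q$, equation \eqref{eq:rev} gives $P_t=P$ when the cosine exceeds $1/2$, and $P_t=1-P$ when it is below $-1/2$. Hence \emph{a nonzero Chern number changes sign infinitely often as $q$ grows}, with the TB data fixed. This applies to the topological phase of the Haldane model at $\phi=-\pi/2$, one of the cases plotted in \cite{YS}.

\section{Conclusion}

We solved the tight-binding embedding in pure AdS for an arbitrary lattice and an arbitrary splitting. This answers the multi-band question of \cite{YS}. The band-edge embedding reproduces every band, one chosen gap and its topology, and it adds no other threshold. No embedding keeps two gaps at one momentum. For irreducible models away from half filling, no gapped ghost-free embedding has finite range. Under the conditions of Result \ref{r:T} the topology survives at all temperatures, while a large charge can reverse it.

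These statements concern the probe equation \eqref{eq:dirac}, which remains a prescription and is not derived from an interacting lattice model. The obstructions need not apply to more general bulk couplings. The invariants are those of the Green's function, and we have not related them to transport. We have also not treated the extremal brane, or the choice $\mathcal W=1$ with both $V$ and $\mu$ nonzero.

\appendix
\section{Solution of the matrix flow equation}\label{app:A}

Let $\eta=\im\omega>0$. For $\lambda\ge0$,
\begin{align}
XY+\lambda=(X+\lambda Y^{-1})Y,\qquad \im(X+\lambda Y^{-1})=-\eta-\lambda\eta\,(Y^\dagger Y)^{-1}\le-\eta .
\end{align}
Both factors are invertible, so $XY$ has no spectrum on $(-\infty,0]$. The spectrum of $\kappa=(XY)^{1/2}$ then lies in the open right half-plane. Functions of $\kappa$ are defined by Cauchy integrals in that half-plane, so no diagonalization is required.

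With $\hat a=r^{-m}a$ and $\hat b=r^mb$, equation \eqref{eq:ab} becomes
\begin{align}
\hat a'=-r^{-2m}X\hat b,\qquad \hat b'=-r^{2m}Y\hat a. \label{eq:hat}
\end{align}
The coefficients are integrable at $r=0$, so every solution has a limit there. We adapt the Bessel solution familiar from \cite{Iqbal} and from the extension problem for fractional powers \cite{CS}. With $\mathsf K_\alpha$ the modified Bessel function, set
\begin{align}
\hat a=r^\gamma\,\mathsf K_\gamma(\kappa r),\qquad \hat b=X^{-1}\kappa\,r^{1-\gamma}\,\mathsf K_{1-\gamma}(\kappa r). \label{eq:sol}
\end{align}
The identity $(z^\alpha\mathsf K_\alpha)'=-z^\alpha\mathsf K_{1-\alpha}$, together with $2m=1-2\gamma$, gives the first equation of \eqref{eq:hat}. It gives the second because $X^{-1}\kappa^2=Y$. This solution decays exponentially, and
\begin{align}
\hat a(0)=2^{\gamma-1}\Gamma(\gamma)\,\kappa^{-\gamma},\qquad \hat b(0)=2^{-\gamma}\Gamma(1-\gamma)\,X^{-1}\kappa^{\gamma}.
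\end{align}

Any vector solution obeys
\begin{align}
\frac d{dr}\im\langle a,b\rangle=-\eta\,\big(\|a\|^2+\|b\|^2\big).
\end{align}
Integrating over $r$ shows that a decaying solution with $\hat a(0)=0$ vanishes. Since $\hat a(0)$ is invertible in \eqref{eq:sol}, that solution generates all decaying ones. Therefore $G_R=\hat b(0)\hat a(0)^{-1}$, which is \eqref{eq:G}.

For \eqref{eq:KL}, apply to $XY$ the identity
\begin{align}
z^\gamma=\frac{2\sin\pi\gamma}{\pi}\int_0^\infty dp\;p^{-2m}\,\frac{z}{z+p^2},
\end{align}
which converges locally uniformly off $(-\infty,0]$. The Schur complement formula gives
\begin{align}
Y(XY+p^2)^{-1}=(X+p^2Y^{-1})^{-1}=\big[(\mathbb H_p-\omega)^{-1}\big]_{11}. \label{eq:schur}
\end{align}
The prefactor follows from $\Gamma(\gamma)\Gamma(1-\gamma)=\pi/\sin\pi\gamma$.

\section{Poles, gaps and thresholds}\label{app:B}

\paragraph{Poles}
For real $E$, $\det(\mathbb H_p-E)=\det\big((h-E)(\tilde h-E)-p^2\big)$ has finitely many zeros in $p$. For all other $p$, $\eta\,[(\mathbb H_p-E-i\eta)^{-1}]_{11}\to0$. The norm of this quantity is at most $1$. By \eqref{eq:schur} it is also $O(p^{-2})$ at large $p$, uniformly for $0<\eta<1$. Dominated convergence in \eqref{eq:KL} proves Result \ref{r:spec}(a).

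\paragraph{Gaps}
By \eqref{eq:KL}, $\im\operatorname{Tr}G_R$ is a positive multiple of the Poisson integral of the measure
\begin{align}
\rho(I)=\int_0^\infty dp\;p^{-2m}\operatorname{Tr}\big[\mathbf 1_I(\mathbb H_p)\big]_{11}.
\end{align}
For $p>0$, no eigenvector of $\mathbb H_p$ has a vanishing upper component, because the first row would force the lower one to vanish too. If an open interval $I$ meets the spectrum of one $\mathbb H_p$, it does so for an open set of $p>0$, and then $\rho(I)>0$. Otherwise $\rho(I)=0$. The support is therefore the closure of the union of the ranges of the $\varepsilon_j$.

By Weyl's inequality, $\varepsilon_j+p$ is bounded for $j\le N$ and $\varepsilon_j-p$ is bounded for $j>N$. These functions are continuous, so the union of their ranges is $(-\infty,e_-]\cup[e_+,\infty)$. For $e_-<E<e_+$, exactly $N$ eigenvalues of each $\mathbb H_p$ lie below $E$. Setting $p=0$ gives \eqref{eq:count}.

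\paragraph{Thresholds}
At an eigenvalue of $h$ alone, $G_R$ is unbounded by \eqref{eq:det}. For the other case we use
\begin{align}
-G_R(h,\tilde h,m)^{-1}=G_R(\tilde h,h,-m), \label{eq:dual}
\end{align}
which follows from $C_{-m}=1/C_m$ and $(XY)^{-\gamma}X=Y^{-1}(YX)^{1-\gamma}$. Let $E$ be an eigenvalue of $\tilde h$ alone, and suppose $G_R$ continues analytically to $E$. By \eqref{eq:det}, $\det G_R$ has an isolated zero there, so $G_R^{-1}$ has a pole. This contradicts Result \ref{r:spec}(a) applied to the right side of \eqref{eq:dual}.

\section{The flow in the black brane}\label{app:C}

Set $\omega=0$. Let $L=\int_r^{r_H}dr/(r\sqrt f)$ be the proper distance from the horizon, and let a dot denote $d/dL$. Then \eqref{eq:ab} reads
\begin{align}
\dot a=-ma+rXb,\qquad \dot b=mb+rYa, \label{eq:L}
\end{align}
with Hermitian $X$ and $Y$. As in appendix \ref{app:A}, $\hat a$ and $\hat b$ have limits at the boundary. The flux $\im\langle a,b\rangle=\im\langle\hat a,\hat b\rangle$ is conserved, and it is positive on every nonzero infalling solution. So $\hat a$ cannot vanish, in the bulk or at the boundary, and neither can $\hat b$. Hence $G_R(0)$ exists and is invertible.

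\paragraph{Proof of Result \ref{r:T}(a)}
Work in a joint eigenspace, where $K$ and $w=-V$ are numbers and $G_R$ is a scalar $g$. By \eqref{eq:A}, the gap assumption is $|w|<|K|$. So $K$ has the sign of $h=K-w$, and we must show that $\re g$ has the sign of $K$.

Equation \eqref{eq:L} and the horizon condition are invariant under
\begin{align}
(K,w,a,b)\to(-K,-w,\bar a,-\bar b)\qquad\text{and}\qquad(w,m,a,b)\to(-w,-m,\bar b,\bar a).
\end{align}
The first map reverses $S=\re(\bar ab)$ and the second preserves it. We may therefore assume $0\le w<K$. We have $S(0)=0$, $S(\infty)=|\hat a|^2_{r=0}\re g$, and
\begin{align}
\dot S=r(K-\nu)|b|^2+r(K+\nu)|a|^2,\qquad \nu=w/\sqrt f .
\end{align}
This is positive wherever $\nu<K$, which settles $w=0$. For $w>0$, $\nu$ decreases from $\infty$ to $w$ and equals $K$ at one point $L_*$. It remains to show that $S\ge0$ on $(0,L_*)$.

We use a monotone functional, in the spirit of classical results on oscillatory equations \cite{Hartman}. Normalize the flux to $1$ and define
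\begin{align}
y=\sqrt{\frac{\nu+K}{\nu-K}},\quad \Omega=r\sqrt{\nu^2-K^2},\quad U=y|a|^2+\frac{|b|^2}y,\quad D=y|a|^2-\frac{|b|^2}y .
\end{align}
Since $rY=\Omega y$ and $rX=-\Omega/y$, equation \eqref{eq:L} gives $\dot S=\Omega D$ and $\dot U=\delta\,D$, with $\delta=\dot y/y-2m$. At $\mu=0$ we have $\sqrt f=\tanh(3L/2)$. With $\beta=K/w>1$ this gives
\begin{align}
\delta=\frac{3\beta}2\,\frac{1-f}{1-\beta^2f}-2m .
\end{align}
So $\delta$ is positive and increasing in $L$, while $\Omega$ is positive and decreasing. Hence $R=\Omega/\delta$ is positive and decreasing, and $\dot S=R\,\dot U$. The flux normalization gives $|a|^2=1/\im\xi$, so
\begin{align}
U-2=\frac{|\xi-iy|^2}{y\im\xi}\ge0,\qquad \frac d{dL}\big[S-R\,(U-2)\big]=-\dot R\,(U-2)\ge0 .
\end{align}
The point $L=0$ is a regular singular point of \eqref{eq:L} with exponents $\pm iw/2\pi T$, so the infalling Frobenius solution has $\xi=i+O(L)$. Also $y=1+O(L)$ and $R=O(1/L)$. The bracket therefore tends to zero at the horizon. We conclude that $S\ge R(U-2)\ge0$ on $(0,L_*)$, and hence $\re g>0$.

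\paragraph{Proof of Result \ref{r:T}(b)}
Now $X=h-E(r)$ and $Y=E(r)-\tilde h$, with $E(r)=qA_t/\sqrt f$. Since $Q^2<3$, equation \eqref{eq:bg} gives
\begin{align}
f\ge(1-u)^2(1+2u+3u^2)\ge(1-u)^2 .
\end{align}
So $E(r)$ lies between $0$ and $q\mu$. By linearity in $E$, condition \eqref{eq:J} gives $\{J,X\}>0$ and $\{J,Y\}>0$ at every radius. The coefficients in \eqref{eq:L} are continuous at $L=0$, and $G_R$ depends continuously on $\bk$.

The mass terms cancel in
\begin{align}
\frac d{dL}\re\langle a,Jb\rangle=\frac r2\Big(\langle b,\{J,X\}b\rangle+\langle a,\{J,Y\}a\rangle\Big)>0 .
\end{align}
At the horizon $b=ia$, so $\re\langle a,Jb\rangle$ starts from zero. At the boundary we obtain $JG_R+G_R^\dagger J>0$, and hence $JH_t+H_t^\dagger J>0$.

We finish with the Lyapunov inertia argument \cite{OS}. The set of matrices $M$ with $JM+M^\dagger J>0$ is convex and contains both $h$ and $H_t$. No member has an imaginary eigenvalue, since $Mv=i\lambda v$ with real $\lambda$ would give $\langle v,(JM+M^\dagger J)v\rangle=0$. The spectral projector is therefore continuous along the segment.

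\paragraph{Proof of Result \ref{r:T}(c)}
Work in an eigenspace of $h=K$. Put $z=(1+i\xi)/(1-i\xi)$ and $\Phi(r)=\int_0^rA_t\,dr/f$. The flow equation becomes $-\sqrt f\,z'=2i\nu z+iK(1+z^2)$ with $z(r_H)=0$, or
\begin{align}
z(r)\,e^{2iq\Phi(r)}=iK\int_r^{r_H}\frac{dr}{\sqrt f}\,(1+z^2)\,e^{2iq\Phi}. \label{eq:volt}
\end{align}
The derivative $\Phi'=\mu/(1+u+u^2-Q^2u^3)$ is smooth and positive on $[0,r_H]$. In the variable $x=\Phi_H-\Phi$, the measure $|dr|/\sqrt f$ is $\varphi(x)x^{-1/2}dx$, with $\varphi$ smooth and $\varphi(0)=\sqrt{r_H/\mu}$.

The function $(\varphi(x)-\varphi(0))x^{-1/2}$ has an integrable derivative, so integration by parts shows that it contributes $O(q^{-1})$ to the linear term of \eqref{eq:volt}. The remainder is a Fresnel integral. Thus $\int_r^{r_H}e^{2iq\Phi}dr/\sqrt f=O(q^{-1/2})$ uniformly in $r$, and
\begin{align}
\int_0^{r_H}\frac{dr}{\sqrt f}\,e^{2iq\Phi}=\sqrt{\frac{\pi r_H}{2q\mu}}\;e^{i(2q\Phi_H-\pi/4)}+O(q^{-1}).
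\end{align}

Let $Z(r)=\max_{[r,r_H]}|z|$. Equation \eqref{eq:volt} gives $Z\le c_1q^{-1/2}+c_2Z^2$, with constants uniform for bounded $K$. Since $Z$ is continuous and $Z(r_H)=0$, it follows that $Z\le2c_1q^{-1/2}$ for large $q$. The $z^2$ term in \eqref{eq:volt} is then $O(q^{-1})$. Evaluating $\re\xi=2\im z/|1+z|^2$ at $r=0$ gives \eqref{eq:rev}.

\end{document}
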